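\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=3.5cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[A smaller density threshold for large similar copies]{A smaller density threshold for large similar copies of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{pattern, upper Banach density, similarity, arithmetic progression}
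\subjclass[2020]{28A75, 05D10, 11B25}

\begin{abstract}
We show that a measurable set $E\subseteq\R^d$ ($d\geq2$) of upper Banach density greater than $1-\frac1n-\frac1{2(n-1)}$ contains all sufficiently large similar copies of every $n$-point set. The best previous threshold was $1-\frac1{n-1}$, due to Falconer, Kova\v{c} and Yavicoli. In particular, the critical density is not $1-(1+o(1))/n$, as it is for the $\ell^p$ norms with $1<p<\infty$, $p\neq2$. In the other direction, we give an explicit set of density at least $1-12(\log n)/n$ that omits arbitrarily large copies of the $n$-term arithmetic progression. A bound of this order was previously known only for randomly chosen patterns.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{pattern} we mean a finite set $P\subseteq\R^d$ with $n\geq 2$ points. We write $\sep P$ and $\diam P$ for the least and the greatest distance between two distinct points of $P$. Our subject is how dense a measurable set $E\subseteq\R^d$ has to be before it must contain a similar copy of $P$ at every large scale. Let $\Ld$ be Lebesgue measure, $\|\cdot\|$ the Euclidean norm, and $B_r(x)$ the closed ball with centre $x$ and radius $r$, with $B_r:=B_r(0)$. The \emph{upper Banach density} of $E$ is
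\[
\rho(E):=\limsup_{r\to\infty}\,\sup_{x\in\R^d}\frac{\Ld(E\cap B_r(x))}{\Ld(B_r)},
\]
and the \emph{density} of $E$ is $\lim_{r\to\infty}\Ld(E\cap B_r)/\Ld(B_r)$ when this limit exists. Unless stated otherwise, $d\geq2$.

For two-point patterns it is enough that $\rho(E)>0$, by work of Furstenberg, Katznelson and Weiss \cite{FKW90}, Falconer and Marstrand \cite{FM86} and Bourgain \cite{B86}. Bourgain extended this to affinely independent patterns with at most $d$ points. He also used a union of annuli to show that positive density is not enough for three equally spaced collinear points, and Graham \cite{G94} found such examples for all patterns not contained in a sphere.

Falconer, Kova\v{c} and Yavicoli \cite{FKY22} therefore introduced the least number $\rho_{\min}(d,n)$ such that every measurable $E\subseteq\R^d$ with $\rho(E)>\rho_{\min}(d,n)$ contains all sufficiently large similar copies of every $n$-point pattern. They proved that
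\begin{equation}\label{eq:FKY}
1-\frac{10\log n}{n^{1/5}}\leq\rho_{\min}(d,n)\leq1-\frac1{n-1}.
\end{equation}
(Logarithms are natural unless a base is shown.) Recently Kova\v{c} and Santos Sep\v{c}i\'{c} \cite{KS26} raised the lower bound to $1-O((\log n)/n)$. They also showed that if copies are defined by the $\ell^p$ norm, with $1<p<\infty$ and $p\neq2$, then the critical density is $1-1/n+O_d(n^{-2})$.

As far as we know, the upper bound in \eqref{eq:FKY} has not been improved. To first order it equals the bound $1-1/n$ that comes from averaging over translates of $P$, and the $\ell^p$ result might suggest that this first-order term is correct. Our main theorem shows that it is not.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $n\geq2$, and let $E\subseteq\R^d$ be measurable with
\begin{equation}\label{eq:threshold}
\rho(E)>1-\frac1n-\frac1{2(n-1)}.
\end{equation}
Given $0<S\leq D$, there is $R=R(E,S,D,n)$ with the following property. Whenever $r\geq R$ and $P$ is an $n$-point pattern with $S\leq\sep P\leq\diam P\leq D$, we have $rQ(P)+z\subseteq E$ for some $Q\in SO(d)$ and $z\in\R^d$.
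\end{theorem}

The conclusion, including the uniformity in $P$, is that of \cite[Theorem~1.4]{FKY22}. The threshold is strictly smaller for every $n\geq3$, and for large $n$ the complement of $E$ may be about $3/2$ times as dense as before. For $n=3$ the threshold drops from $1/2$ to $5/12$. Hence, if the plane is split into two measurable parts, then one and the same part contains all large copies of every three-point pattern.

The proof in \cite{FKY22} fixes one point of the pattern in $E$, rotates about it, and applies a union bound to the other $n-1$ points. We argue differently. Suppose that the complement $F$ of $E$ meets every copy of $rP$. We move a random copy through a sequence of translations, chosen so that its points leave $F$ gradually. When the last of the points originally in $F$ leaves, some other point must have entered $F$ to replace it. This event involves only two points, and at large scales two points of a random copy behave independently. Replacements turn out to be too rare unless $F$ has density at least $\frac1n+\frac1{2(n-1)}$.

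As in \cite{B86}, the independence comes from the decay of the Fourier transform of surface measure on a sphere. The factor $3/2$ has a precedent on the line: Aistleitner, Lachmann, Leonetti and Minelli \cite{ALLM21} showed that the gaps of an increasing sequence with mean gap $1$ and Poissonian pair correlations have supremum at least $3/2$, and Altman and Chase \cite{AC22} raised this to $3/2+10^{-9}$. Our argument can be viewed as a version of the bound of \cite{ALLM21} for arbitrary measurable sets, where there are no gaps to count and no distinguished small scale.

Our second result concerns arithmetic progressions, the patterns behind the lower bound in \eqref{eq:FKY}. The bound $1-O((\log n)/n)$ of \cite{KS26} uses a sparse random set of integers as the pattern. For progressions, \cite[Section~5]{KS26} obtains $1-O(n^{-1/2})$. We show by an explicit construction that progressions do as well as the random patterns.

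\begin{theorem}\label{thm:ap}
Let $d\geq1$ and $n\geq2$. There is a measurable set $E\subseteq\R^d$ of density at least
\[
1-\frac{12\log n}{n}
\]
that contains no congruent copy of $\{0,r,\ldots,(n-1)r\}$ for any $r>0$ with $r^2-8/(n-1)^3\in\Z$.
\end{theorem}

Together the two theorems give
\[
1-\frac{12\log n}{n}\leq\rho_{\min}(d,n)\leq1-\frac1n-\frac1{2(n-1)}<1-\frac3{2n}.
\]
They do not determine the order of magnitude of $1-\rho_{\min}(d,n)$, which is conjectured in \cite{KS26} to be $1/n$. We have not been able to settle this.

\begin{question}
Is $n(1-\rho_{\min}(d,n))$ bounded as $n\to\infty$?
\end{question}

Section~\ref{sec:upper} deduces Theorem~\ref{thm:main} from a proposition that is proved in Section~\ref{sec:key}. Section~\ref{sec:lower}, which can be read separately, proves Theorem~\ref{thm:ap}.

\section{Proof of Theorem \ref{thm:main}: the upper bound}\label{sec:upper}

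The following proposition turns a failure of the conclusion of Theorem~\ref{thm:main} into a finite system of inequalities.

\begin{proposition}\label{prop:key}
Let $E\subseteq\R^d$ be measurable with $\rho(E)=1-\e>0$, and let $0<S\leq D$. Suppose that there are $r_k\to\infty$ and $n$-point patterns $P_k$ with $S\leq\sep P_k\leq\diam P_k\leq D$ such that $E$ contains no set $r_kQ(P_k)+z$ with $Q\in SO(d)$ and $z\in\R^d$. Then for every $\theta>0$ there are an integer $M\geq1$ and real numbers
\[
0=b_{i,0}\leq b_{i,1}\leq\dots\leq b_{i,M}\qquad(1\leq i\leq n)
\]
such that, with $\Delta_{i,m}:=b_{i,m}-b_{i,m-1}$,
\begin{gather}
1\leq\sum_{i=1}^n(\e-b_{i,K})+\sum_{m=1}^K\sum_{i\neq j}\Delta_{i,m}\,b_{j,m}\qquad(0\leq K\leq M),\label{eq:cover}\\
\sum_{i=1}^n(\e-b_{i,M})<\theta\qquad\text{and}\qquad\sum_{m=1}^M\sum_{i<j}\Delta_{i,m}\Delta_{j,m}<\theta.\label{eq:small}
\end{gather}
\end{proposition}

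Sums over $i\neq j$ run over ordered pairs. In terms of the sketch in the introduction, $\e-b_{i,m}$ is the probability that the $i$th point lies in $F$ at each of the steps $0,\ldots,m$. The product $\Delta_{i,m}b_{j,m}$ is the probability that the $j$th point replaces the $i$th at step $m$.

The double sum in \eqref{eq:cover} nearly telescopes, which leads to a quadratic inequality.

\begin{lemma}\label{lem:quadratic}
If numbers $b_{i,m}$ as in Proposition~\ref{prop:key} exist, then
\[
s-\frac{n-1}{2n}s^2\leq n\e-1+\theta\qquad\text{whenever }0\leq s\leq n\e-\theta.
\]
\end{lemma}

\begin{proof}
Put $\mathbf b_m:=(b_{1,m},\ldots,b_{n,m})$, $w_m:=\sum_{i<j}\Delta_{i,m}\Delta_{j,m}\geq0$, and
\[
\Phi(\mathbf c):=\sum_ic_i-\sum_{i<j}c_ic_j\qquad(\mathbf c\in\R^n).
\]
Since
\[
\Delta_{i,m}b_{j,m}+\Delta_{j,m}b_{i,m}=b_{i,m}b_{j,m}-b_{i,m-1}b_{j,m-1}+\Delta_{i,m}\Delta_{j,m},
\]
we can rewrite \eqref{eq:cover} as
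\begin{equation}\label{eq:Phi}
\Phi(\mathbf b_K)\leq n\e-1+\sum_{m=1}^Kw_m\qquad(0\leq K\leq M).
\end{equation}

Let $0\leq s\leq n\e-\theta$. The coordinates of $\mathbf b_0$ have sum $0$, and those of $\mathbf b_M$ have sum greater than $n\e-\theta$. So there are $1\leq K\leq M$ and $t\in[0,1]$ such that the coordinates of $\mathbf c:=(1-t)\mathbf b_{K-1}+t\,\mathbf b_K$ have sum $s$. Along this segment $\Phi$ is a polynomial in $t$ of degree at most two, in which $t^2$ has coefficient $-w_K$. By \eqref{eq:Phi} and \eqref{eq:small},
\begin{align*}
\Phi(\mathbf c)&=(1-t)\Phi(\mathbf b_{K-1})+t\,\Phi(\mathbf b_K)+t(1-t)w_K\\
&\leq n\e-1+\sum_{m=1}^{K-1}w_m+(2t-t^2)w_K\leq n\e-1+\theta.
\end{align*}
On the other hand $\sum_ic_i^2\geq s^2/n$, so $\Phi(\mathbf c)=s-\frac12\big(s^2-\sum_ic_i^2\big)\geq s-\frac{n-1}{2n}s^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} from Proposition \ref{prop:key}]
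The right-hand side of \eqref{eq:threshold} is non-negative, so $\rho(E)=1-\e>0$. If there is no suitable $R$, then Proposition~\ref{prop:key} applies. The case $K=0$ of \eqref{eq:cover} shows that $\e>0$. Letting $\theta\to0$ in Lemma~\ref{lem:quadratic} and using continuity in $s$, we obtain
\begin{equation}\label{eq:final}
s-\frac{n-1}{2n}s^2\leq n\e-1\qquad(0\leq s\leq n\e).
\end{equation}
The choice $s=n\e$ gives $\e^2\geq\frac2{n(n-1)}\geq\frac1{(n-1)^2}$. We may therefore take $s=\frac n{n-1}$ in \eqref{eq:final}, which gives $\frac n{2(n-1)}\leq n\e-1$. Thus $\e\geq\frac1n+\frac1{2(n-1)}$, contrary to \eqref{eq:threshold}.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

We will rescale by $1/r_k$ and take weak limits. Let $\sigma$ be the Haar probability measure on $SO(d)$, and give $\R^d\times SO(d)$ the measure $\Ld\times\sigma$. For uniformly bounded functions we write $f_k\wto f$ for weak-$*$ convergence in $L^\infty$; that is, $\int f_k\phi\to\int f\phi$ for all $\phi\in L^1$. We use three standard facts. Every uniformly bounded sequence has a subsequence converging in this sense. Non-strict inequalities that hold almost everywhere pass to the limit. Finally, the convergence of $\int f_k\phi$ is uniform for $\phi$ in any compact subset of $L^1$.

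We begin by finding a region in which the complement of $E$ is evenly spread; compare \cite[Lemma~3.1]{FKY22}.

\begin{lemma}\label{lem:rescale}
Let $\rho(E)=1-\e$, let $r_k\to\infty$ and let $L>0$. There are $z_k\in\R^d$ such that the sets $F_k:=\{y\in\R^d:z_k+r_ky\notin E\}$ satisfy $\one_{F_k}\wto\e$ on $B_L$.
\end{lemma}

\begin{proof}
For $s,t>0$ and $z\in\R^d$, Fubini's theorem gives
\[
\sup_x\frac{\Ld(E\cap B_s(x))}{\Ld(B_s)}\geq\frac1{\Ld(B_{t+s})}\int_{B_{t+s}(z)}\frac{\Ld(E\cap B_s(x))}{\Ld(B_s)}\,dx\geq\frac{\Ld(E\cap B_t(z))}{\Ld(B_{t+s})}.
\]
Taking the supremum over $z$ and letting $t\to\infty$, we see that the left-hand side is at least $\rho(E)$ for every $s$. With $s=Lr_k$, this lets us choose $z_k$ so that $\Ld(F_k\cap B_L)\leq(\e+1/k)\Ld(B_L)$.

Let $u$ be the weak limit of a subsequence of $\one_{F_k}$. The mean of $u$ over $B_L$ is at most $\e$. By the definition of $\rho(E)$ its mean over every ball is at least $\e$, so $u\geq\e$ almost everywhere. Hence $u=\e$ almost everywhere on $B_L$. As this holds for every convergent subsequence, the lemma follows.
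\end{proof}

Next we choose translations that remove points from a set in small portions. The number of translations will not depend on the fine structure of the set.

\begin{lemma}\label{lem:shifts}
Let $X\subseteq\R^d$ be a ball, let $\gamma,\delta>0$, and put $M:=\lceil\Ld(X)/\delta\rceil$. Let $F\subseteq\R^d$ be measurable with
\begin{equation}\label{eq:gamma}
\Ld(B_1(y)\setminus F)\geq\gamma\,\Ld(B_1)\qquad(y\in X).
\end{equation}
Then there are $h_0=0$ and $h_1,\ldots,h_M\in B_1$ such that the sets
\[
Y_m:=\{y\in X:y+h_l\in F\text{ for all }0\leq l\leq m\}
\]
satisfy $\Ld(Y_{m-1}\setminus Y_m)\leq\delta$ for $1\leq m\leq M$, and $\Ld(Y_M)\leq\delta/\gamma$.
\end{lemma}

\begin{proof}
Suppose that $h_0,\ldots,h_{m-1}$ have been chosen. If $\Ld(Y_{m-1})\leq\delta/\gamma$, take $h_m=0$, so that $Y_m=Y_{m-1}$. Otherwise consider
\[
h\mapsto\Ld\{y\in Y_{m-1}:y+h\notin F\}\qquad(h\in B_1).
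\]
This function is continuous, because translation is continuous in $L^1$, and it vanishes at $0$. By Fubini's theorem and \eqref{eq:gamma}, its mean over $B_1$ is at least $\gamma\Ld(Y_{m-1})>\delta$. Since $B_1$ is connected, it takes the value $\delta$ at some point, which we call $h_m$.

If the first case ever occurs, then $\Ld(Y_M)\leq\delta/\gamma$. If not, then $\Ld(Y_M)=\Ld(Y_0)-M\delta\leq0$, and the same bound holds.
\end{proof}

The next lemma is the combinatorial source of \eqref{eq:cover}.

\begin{lemma}\label{lem:last}
Let $u_{i,m}\in\{0,1\}$ for $1\leq i\leq n$ and $0\leq m\leq M$, and suppose that $\sum_iu_{i,m}\geq1$ for every $m$. Put $a_{i,m}:=u_{i,0}u_{i,1}\cdots u_{i,m}$. Then
\[
1\leq\sum_{i=1}^na_{i,K}+\sum_{m=1}^K\sum_{i\neq j}(a_{i,m-1}-a_{i,m})(u_{j,m}-a_{j,m})\qquad(0\leq K\leq M).
\]
\end{lemma}

\begin{proof}
All terms are non-negative integers, so we may assume that $a_{i,K}=0$ for all $i$. Let $m\leq K$ be least such that $a_{i,m}=0$ for all $i$. Then $m\geq1$. Choose $i$ with $a_{i,m-1}=1$ and $j$ with $u_{j,m}=1$. As $u_{i,m}=0$, we have $i\neq j$, and the term indexed by $m,i,j$ equals $1$.
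\end{proof}

To take limits in this inequality we need to understand products of two functions evaluated at different points of a pattern. Here we use rotations and the assumption $d\geq2$. For a continuous function $\chi$ on $SO(d)$, define
\[
I_\chi(\xi,v):=\int_{SO(d)}\chi(Q)\,e^{2\pi i\,\xi\cdot Qv}\,d\sigma(Q)\qquad(\xi,v\in\R^d).
\]
We include a proof of the following standard fact.

\begin{lemma}\label{lem:decay}
For fixed $\chi$, we have $I_\chi(\xi,v)\to0$ as $\|\xi\|\,\|v\|\to\infty$.
\end{lemma}

\begin{proof}
Fix a unit vector $w$. Since $d\geq2$, the image of $\sigma$ under $Q\mapsto w\cdot Qw$ is absolutely continuous on $\R$. The same is then true of the image of $\phi\,d\sigma$ for any $\phi\in L^1(\sigma)$. By the Riemann--Lebesgue lemma, $e^{2\pi i\lambda\,w\cdot Qw}\wto0$ on $SO(d)$ as $\lambda\to\infty$.

Write $\xi=\|\xi\|Q_1w$ and $v=\|v\|Q_2w$ with $Q_1,Q_2\in SO(d)$. By invariance of $\sigma$,
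\[
I_\chi(\xi,v)=\int\chi(Q_1QQ_2^{-1})\,e^{2\pi i\|\xi\|\|v\|\,w\cdot Qw}\,d\sigma(Q).
\]
The functions $Q\mapsto\chi(Q_1QQ_2^{-1})$ form a compact subset of $L^1(\sigma)$, so this tends to $0$ uniformly in $Q_1$ and $Q_2$.
\end{proof}

We can now state the independence of two points precisely.

\begin{lemma}\label{lem:pairs}
Let $f_k,g_k\colon\R^d\to[0,1]$ be Borel functions vanishing outside a fixed ball, with $f_k\wto f$ and $g_k\wto g$. Let $p_k\to p$ and $q_k\to q$ in $\R^d$, where $p\neq q$. Then
\[
f_k(x+Qp_k)\,g_k(x+Qq_k)\wto f(x+Qp)\,g(x+Qq)
\]
as functions of $(x,Q)\in\R^d\times SO(d)$.
\end{lemma}

\begin{proof}
Put $v_k:=q_k-p_k$ and $v:=q-p$. We may assume that $\|v_k\|\geq\|v\|/2$ for all $k$. Integrate against a continuous function $\Psi(x,Q)$ of compact support and substitute $y=x+Qp_k$. Since $\Psi(y-Qp_k,Q)\to\Psi(y-Qp,Q)$ in $L^1$, it is enough to prove that
\[
f_k(y)\,g_k(y+Qv_k)\wto f(y)\,g(y+Qv).
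\]
It suffices to test this against products $\phi(y)\chi(Q)$ of compactly supported continuous functions, since these span a dense subspace of $L^1$. So we must show that $\int\phi f_kG_k\to\int\phi fG$, where
\[
G_k(y):=\int\chi(Q)g_k(y+Qv_k)\,d\sigma(Q),\qquad G(y):=\int\chi(Q)g(y+Qv)\,d\sigma(Q).
\]

The Fourier transforms of these functions are $\widehat G_k(\xi)=\widehat g_k(\xi)I_\chi(\xi,v_k)$ and $\widehat G(\xi)=\widehat g(\xi)I_\chi(\xi,v)$. The $g_k$ converge weakly and are supported in a fixed ball, so $\widehat G_k\to\widehat G$ pointwise and boundedly, and hence in $L^2(B_T)$ for each $T$. Moreover,
\[
\int_{\|\xi\|>T}|\widehat G_k(\xi)|^2\,d\xi\leq\|g_k\|_2^2\,\sup_{\|\xi\|>T}|I_\chi(\xi,v_k)|^2,
\]
which tends to $0$ as $T\to\infty$, uniformly in $k$, by Lemma~\ref{lem:decay}. Thus $G_k\to G$ in $L^2(\R^d)$ by Plancherel's theorem. It follows that $\int\phi f_k(G_k-G)\to0$. Also $\int\phi f_kG\to\int\phi fG$, because $\phi G\in L^1$.
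\end{proof}

The last lemma will show that two points seldom leave at the same step.

\begin{lemma}\label{lem:diagonal}
For $S,\eta>0$ there is $C=C(d,S,\eta)$ such that
\[
\iint f(x+Qp)f(x+Qq)\,dx\,d\sigma(Q)\leq C\|f\|_1^2+\eta\|f\|_2^2
\]
for all non-negative $f\in L^1(\R^d)\cap L^2(\R^d)$ and all $p,q\in\R^d$ with $\|p-q\|\geq S$.
\end{lemma}

\begin{proof}
By Plancherel's theorem the left-hand side equals $\int|\widehat f(\xi)|^2I_1(\xi,q-p)\,d\xi$. Lemma~\ref{lem:decay} gives $T=T(d,S,\eta)$ such that $|I_1(\xi,q-p)|\leq\eta$ for $\|\xi\|>T$. On $B_T$ we use $|I_1|\leq1$ and $|\widehat f|\leq\|f\|_1$. This gives the claim with $C=\Ld(B_T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
After removing a null set from $E$, we may assume that $E$ is Borel. Translate each $P_k=\{p_1^k,\ldots,p_n^k\}$ so that it contains the origin; then $P_k\subseteq B_D$. Passing to a subsequence, we may assume that $p_i^k\to p_i$ for each $i$. Note that $\|p_i-p_j\|\geq S$ for $i\neq j$. Set
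\[
X:=B_{D+1},\qquad\Omega:=B_1\times SO(d),\qquad\gamma:=\tfrac12(1-\e)>0.
\]
Choose first $\eta>0$ and then $\delta>0$ so small that, with $C=C(d,S,\eta)$ from Lemma~\ref{lem:diagonal},
\begin{equation}\label{eq:choice}
\frac{n\delta}\gamma+\binom n2(C\delta+\eta)\Ld(X)<\theta\,\Ld(B_1).
\end{equation}
Let $M:=\lceil\Ld(X)/\delta\rceil$.

\smallskip
\emph{Step 1: the translations.}
Take the sets $F_k$ of Lemma~\ref{lem:rescale} with $L=D+2$. By the hypothesis on $E$,
\begin{equation}\label{eq:hit}
(x+Q(P_k))\cap F_k\neq\emptyset\qquad\text{for all }x\in\R^d,\ Q\in SO(d).
\end{equation}
The functions $\one_{B_1(y)}$, $y\in X$, form a compact subset of $L^1(B_{D+2})$. Hence $\Ld(B_1(y)\setminus F_k)\to(1-\e)\Ld(B_1)$ uniformly for $y\in X$, and $F_k$ satisfies \eqref{eq:gamma} for all large $k$. For these $k$ let $h_0^k,\ldots,h_M^k$ be given by Lemma~\ref{lem:shifts}, and define
\[
u_m^k(y):=\one_X(y)\,\one_{F_k}(y+h_m^k),\qquad a_m^k:=u_0^ku_1^k\cdots u_m^k\qquad(0\leq m\leq M).
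\]
Thus $a_m^k$ is the indicator function of the set $Y_m$ in that lemma.

\smallskip
\emph{Step 2: weak limits.}
For $\phi\in L^1(X)$, extended by zero, the translates $\phi(\cdot-h)$ with $h\in B_1$ form a compact subset of $L^1(B_{D+2})$. Consequently
\[
\int u_m^k\phi=\int\one_{F_k}(y)\,\phi(y-h_m^k)\,dy\to\e\int\phi,
\]
so $u_m^k\wto\e\one_X$ for each $m$. Since $M$ does not depend on $k$, we may pass to a further subsequence along which $a_m^k\wto a_m$ for all $0\leq m\leq M$. We can choose Borel representatives with
\[
\e\one_X=a_0\geq a_1\geq\dots\geq a_M\geq0
\]
everywhere. Put $f_m:=a_{m-1}-a_m$. From these inequalities and Lemma~\ref{lem:shifts},
\begin{equation}\label{eq:norms}
0\leq f_m\leq1,\qquad\|f_m\|_1\leq\delta,\qquad\sum_{m=1}^M\|f_m\|_1\leq\Ld(X),\qquad\|a_M\|_1\leq\frac\delta\gamma.
\end{equation}

\smallskip
\emph{Step 3: the limiting inequality.}
For $(x,Q)\in\Omega$, write $x_i^k:=x+Qp_i^k$ and $x_i:=x+Qp_i$. All these points lie in $X$. Applying \eqref{eq:hit} with $x+h_m^k$ in place of $x$ gives $\sum_iu_m^k(x_i^k)\geq1$ for each $m$. So by Lemma~\ref{lem:last}, for $0\leq K\leq M$,
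\[
1\leq\sum_ia_K^k(x_i^k)+\sum_{m=1}^K\sum_{i\neq j}(a_{m-1}^k-a_m^k)(x_i^k)\,(u_m^k-a_m^k)(x_j^k)\qquad\text{on }\Omega.
\]
Lemma~\ref{lem:pairs} identifies the weak limit on $\Omega$ of each term in the double sum. It also applies to $a_K^k(x_i^k)$, which equals $a_K^k(x_i^k)\one_X(x_j^k)$ on $\Omega$ for any $j\neq i$. Hence, for almost every $(x,Q)\in\Omega$ and all $0\leq K\leq M$,
\begin{equation}\label{eq:limit}
1\leq\sum_ia_K(x_i)+\sum_{m=1}^K\sum_{i\neq j}f_m(x_i)\,\big(\e-a_m(x_j)\big).
\end{equation}

\smallskip
\emph{Step 4: choice of a copy.}
Consider the non-negative function
\[
W(x,Q):=\sum_ia_M(x_i)+\sum_{m=1}^M\sum_{i<j}f_m(x_i)f_m(x_j).
\]
By \eqref{eq:norms} we have $\|f_m\|_1^2\leq\delta\|f_m\|_1$ and $\|f_m\|_2^2\leq\|f_m\|_1$. So Lemma~\ref{lem:diagonal}, \eqref{eq:norms} and \eqref{eq:choice} give
\[
\int_\Omega W\leq\frac{n\delta}\gamma+\binom n2(C\delta+\eta)\sum_{m=1}^M\|f_m\|_1<\theta\,\Ld(B_1).
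\]
As $\Omega$ has measure $\Ld(B_1)$, we have $W<\theta$ on a subset of positive measure. Fix a point $(x,Q)$ of this subset at which \eqref{eq:limit} holds for all $K$, and set $b_{i,m}:=\e-a_m(x_i)$. Then $b_{i,0}=0$ and $\Delta_{i,m}=f_m(x_i)\geq0$. Inequality \eqref{eq:limit} becomes \eqref{eq:cover}, and $W(x,Q)<\theta$ gives both parts of \eqref{eq:small}.
\end{proof}

\section{Proof of Theorem \ref{thm:ap}: the lower bound for progressions}\label{sec:lower}

As in \cite{B86,FKY22,KS26}, membership of $x$ in our set depends only on $\|x\|^2$ modulo $1$. Along a progression with step $r$, this quantity is a quadratic sequence with leading coefficient $r^2$ and uncontrolled lower coefficients. Those papers remove a single arc from $\R/\Z$. We remove the preimages of an arc under about $\log_2n$ successive doublings, and show that one of the doublings makes the sequence move at the right speed to hit the arc. Slowly moving quadratic sequences also appear in \cite[Section~5]{KS26}, and paying once for each dyadic scale is familiar from the work of Bambah and Woods \cite{BW71} on Danzer's problem.

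\begin{lemma}\label{lem:doubling}
Let $N\geq8$ and $J$ be integers with $2^J\geq2N/3$, and let $\alpha:=8/N^3$. For all $A,B\in\R$ there are integers $0\leq k\leq N$ and $0\leq j\leq J$ such that
\[
\dist\big(2^j(\alpha k^2+Ak+B),\Z\big)\leq\frac{16}{3N}.
\]
\end{lemma}

\begin{proof}
By Dirichlet's approximation theorem there are coprime integers $a,q$ with $1\leq q\leq N/8$ and $|qA-a|\leq8/N$. Put
\[
\psi(t):=\alpha t^2+\Big(A-\frac aq\Big)t+B,\qquad\ell:=\frac{7N}{16},\qquad I:=\Big[\frac N2-\ell,\frac N2+\ell\Big].
\]
Let $\omega$ be the length of the closed interval $\psi(I)$, and let $\Lambda:=\max_{[0,N]}|\psi'|$. With $c:=|\psi'(N/2)|$, expansion about $N/2$ gives $\Lambda=c+\alpha N$ and $\omega\geq c\ell+\alpha\ell^2$. Hence
\begin{equation}\label{eq:omega}
\omega\geq\alpha\ell^2=\frac{49}{32N}>\frac3{2N},\qquad\Lambda\leq\frac N{\ell^2}\,\omega=\frac{256}{49N}\,\omega<\frac{16}{3N}\,\omega.
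\end{equation}
We also have
\begin{equation}\label{eq:qLambda}
q\Lambda\leq|qA-a|+2q\alpha N\leq\frac{10}N.
\end{equation}

Let $L_j:=\lcm(q,2^j)$, so that $L_0=q$ and $L_{j+1}\leq2L_j$. By \eqref{eq:omega}, $L_J\omega\geq2^J\omega\geq1$. Let $j\geq0$ be least with $L_j\omega\geq1$; then $j\leq J$. We claim that
\begin{equation}\label{eq:speed}
L_j\Lambda\leq\frac{32}{3N}.
\end{equation}
If $j=0$, this follows from \eqref{eq:qLambda}. If $j\geq1$, then $L_j\omega<2$ by minimality, and it follows from \eqref{eq:omega}.

Since $\omega\geq1/L_j$, there are $t_0\in I$ and $w\in\Z$ with $\psi(t_0)=w/L_j$. Write $2^ja/q=a'/q'$ in lowest terms, so that $q'=q/\gcd(q,2^j)=L_j/2^j$. The solutions of $a'k+w\equiv0\pmod{q'}$ form a residue class modulo $q'$, so one of them satisfies $|k-t_0|\leq q'/2\leq N/16$. For this $k$ we have $0\leq k\leq N$ and
\[
2^j(\alpha k^2+Ak+B)=\frac{a'k+w}{q'}+2^j\big(\psi(k)-\psi(t_0)\big).
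\]
The first term on the right is an integer. By \eqref{eq:speed}, the second has absolute value at most $2^j\Lambda q'/2=L_j\Lambda/2\leq16/(3N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ap}]
For $2\leq n\leq45$ we have $12\log n\geq n$, and the empty set will do. Let $n\geq46$, and put
\[
N:=n-1,\qquad\alpha:=\frac8{N^3},\qquad\delta:=\frac{16}{3N},\qquad J:=\Big\lceil\log_2\frac{2N}3\Big\rceil.
\]
Define
\[
U_j:=\{t\in\R:\dist(2^jt,\Z)\leq\delta\},\qquad U:=\bigcup_{j=0}^JU_j,\qquad E:=\{x\in\R^d:\|x\|^2\notin U\}.
\]

Each $U_j$ is $1$-periodic and has measure $2\delta$ in $[0,1)$. For $j\geq1$, the intersection $U_{j-1}\cap U_j$ contains $\{t:\dist(2^{j-1}t,\Z)\leq\delta/2\}$, which has measure $\delta$ in $[0,1)$. Since $n\geq46$, we have $\delta<11/(2n)$ and $\log n>7/2$. Therefore
\[
\mathcal L^1(U\cap[0,1))\leq(J+2)\delta<\frac{11}{2n}\Big(\log_2n+\frac52\Big)<\frac{8\log n+14}n<\frac{12\log n}n.
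\]
By polar coordinates and the periodicity of $U$,
\[
\frac{\Ld(B_s\setminus E)}{\Ld(B_s)}=\frac d2\int_0^1\one_U(s^2t)\,t^{d/2-1}\,dt\to\mathcal L^1(U\cap[0,1))\qquad(s\to\infty).
\]
So $E$ has density at least $1-12(\log n)/n$.

Finally, let $r>0$ satisfy $r^2-\alpha\in\Z$. Any congruent copy of $\{0,r,\ldots,Nr\}$ has the form $\{x+kv:0\leq k\leq N\}$ with $\|v\|=r$, and
\[
\|x+kv\|^2\equiv\alpha k^2+2(x\cdot v)k+\|x\|^2\pmod1.
\]
By Lemma~\ref{lem:doubling}, one of these numbers lies in $U$. The corresponding point of the copy is not in $E$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ALLM21}
C.~Aistleitner, T.~Lachmann, P.~Leonetti and P.~Minelli,
\emph{On the number of gaps of sequences with Poissonian pair correlations},
Discrete Math. \textbf{344} (2021), 112555.

\bibitem{AC22}
D.~Altman and Z.~Chase,
\emph{On the smallest gap in a sequence with Poisson pair correlations},
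arXiv:2210.17466 (2022).

\bibitem{BW71}
R.~P.~Bambah and A.~C.~Woods,
\emph{On a problem of Danzer},
Pacific J. Math. \textbf{37} (1971), 295--301.

\bibitem{B86}
J.~Bourgain,
\emph{A Szemer\'edi type theorem for sets of positive density in $\R^k$},
Israel J. Math. \textbf{54} (1986), 307--316.

\bibitem{FKY22}
K.~Falconer, V.~Kova\v{c} and A.~Yavicoli,
\emph{The density of sets containing large similar copies of finite sets},
J. Anal. Math. \textbf{148} (2022), 339--359; arXiv:2007.03493.

\bibitem{FM86}
K.~J.~Falconer and J.~M.~Marstrand,
\emph{Plane sets with positive density at infinity contain all large distances},
Bull. London Math. Soc. \textbf{18} (1986), 471--474.

\bibitem{FKW90}
H.~Furstenberg, Y.~Katznelson and B.~Weiss,
\emph{Ergodic theory and configurations in sets of positive density},
in: Mathematics of Ramsey Theory, Algorithms Combin. \textbf{5}, Springer, Berlin, 1990, 184--198.

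\bibitem{G94}
R.~L.~Graham,
\emph{Recent trends in Euclidean Ramsey theory},
Discrete Math. \textbf{136} (1994), 119--127.

\bibitem{KS26}
V.~Kova\v{c} and A.~A.~Santos Sep\v{c}i\'{c},
\emph{Near-optimal density theorems for large dilates of large point configurations},
arXiv:2604.18544 (2026).

\end{thebibliography}

\end{document}
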